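\documentclass[preprint]{elsarticle}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{(A\arabic{assumption})}

\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\diag}{diag}
\newcommand{\PT}{\mathcal{PT}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{frontmatter}

\title{A short proof of the Krein signature condition for instability of $\PT$-symmetric states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given for the theorem of Chernyavsky and Pelinovsky on the splitting of a defective
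double eigenvalue in the linearized $\PT$-symmetric nonlinear Schr\"odinger equation.
The perturbed eigenvectors and adjoint eigenvectors are written in closed form, so that neither
Puiseux expansions nor a Lyapunov--Schmidt reduction is needed. One exact identity determines the side
of the bifurcation point on which instability occurs. A second identity shows that the Krein signatures
on the other side are {\em opposite}, and it does not require the non-degeneracy condition.
An example clarifies how the signs of the eigenvectors have to be chosen.
\end{abstract}

\end{frontmatter}

\section{Introduction}

A system with balanced gain and loss is $\PT$-symmetric when a spatial reflection ($\mathcal{P}$)
followed by a reversal of time ($\mathcal{T}$) maps solutions to solutions \cite{KYZ}.
Its stationary states often lose stability as those of Hamiltonian systems do: two eigenvalues of the
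linearization meet on the imaginary axis and then leave it. In the Hamiltonian case, this is possible only
for eigenvalues of opposite {\em Krein signature} \cite{MacKay}.

Nixon and Yang \cite{NY} carried this principle over to linear $\PT$-symmetric Schr\"odinger operators.
Chernyavsky and Pelinovsky \cite{CP} (see also the review \cite{CKP}) treated
the nonlinear Schr\"odinger equation (NLSE)
\begin{equation}
\label{NLS}
i\partial_t \psi + \partial_x^2 \psi - (V(x) + i\gamma W(x))\psi + g|\psi|^2\psi = 0,
\end{equation}
where $V$ is real and even, $W$ is real and odd, and $\gamma, g \in \R$.
They defined the Krein signature by means of adjoint eigenvectors. Their main theorem says that, under a
non-degeneracy condition, a defective double eigenvalue splits into two imaginary eigenvalues of opposite
signature on one side of the bifurcation point and leaves the imaginary axis on the other side.

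The proof in \cite{CP} substitutes a Puiseux ansatz into the spectral problem. This produces an
infinite-dimensional equation for the remainder, coupled to two scalar solvability conditions.
The three unknowns are controlled by a chain of estimates, and the same expansion is then needed for the
adjoint problem. We know of no other proof in this setting. Puiseux series are the usual tool for
perturbed Jordan blocks \cite{Welters}, and recent work still derives the opposite signs from them
\cite{OPM}. The short graphical argument presented by Koll\'ar and Miller \cite{KM} concerns self-adjoint
pencils, while the approach through pseudo-Hermiticity in \cite{ZQX} concerns matrices.

Here we prove the theorem of \cite{CP} without solving any perturbation equation.
Let $\Pi$ be the spectral projection for the colliding pair, and let $N$ be the traceless part of
the linearized operator on the plane $\Ran \Pi$. Then $N^2 = \delta \Pi$ for a real number $\delta$, and hence
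\begin{equation*}
(N + s\Pi)^2 = 2s\,(N + s\Pi), \qquad s = \pm\sqrt{\delta}.
\end{equation*}
One matrix element of the first identity gives the sign of $\delta$, which decides stability.
One matrix element of the second identity is the Krein quantity, which therefore changes sign with $s$.

The algebraic ingredients are known. Reduction by a spectral projection is classical \cite{Kato} and was
applied to $\PT$-symmetric double wells in \cite{BBMRS}. The identity $N^2 = \delta\Pi$ is the
Cayley--Hamilton theorem; Morikawa, Ogawa, and Hirose \cite{MOH} use it in this form to obtain the eigenvalues
and spectral projections of a colliding pair. On $\Ran\Pi$, the operator $N + s\Pi$ is an adjugate matrix,
and Schomerus \cite{Schomerus} uses adjugates to express the overlap of left and right eigenvectors.
Our contribution is to observe that the whole theorem follows when these identities are tested on the two
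unperturbed Jordan chains.

Section \ref{sec-setting} recalls the assumptions and the definition of the Krein signature.
Section \ref{sec-proof} contains the proof. Section \ref{sec-example}, on which the proof does not depend,
gives an example concerning the sign convention. Section \ref{sec-discussion} comments on the scope of the argument.

\section{Stationary states, linearization, and Krein signature}
\label{sec-setting}

A stationary state of the NLSE (\ref{NLS}) is a solution $\psi = \Phi(x) e^{-i\mu t}$ with $\mu \in \R$, so that
\begin{equation}
\label{stat}
-\Phi'' + (V + i\gamma W)\Phi - g|\Phi|^2\Phi = \mu\Phi.
\end{equation}
For scalar or vector functions we write $(\PT f)(x) = \overline{f(-x)}$, and we call $f$ $\PT$-symmetric
if $\PT f = f$. The following assumptions are those of \cite{CP}.

\begin{assumption}
\label{A1}
The operator $L_0 := -\partial_x^2 + V$ is self-adjoint on a dense domain $D(L_0) \subset L^2(\R)$.
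\end{assumption}

\begin{assumption}
\label{A2}
The potential $W$ is bounded and decays exponentially.
\end{assumption}

\begin{assumption}
\label{A3}
For a fixed $\mu$ and all $\gamma \in (-\gamma_*,\gamma_*)$, equation (\ref{stat}) has a bounded, exponentially decaying,
$\PT$-symmetric solution $\Phi \in D(L_0)$, which is real-analytic in $\gamma$.
\end{assumption}

\begin{remark}
It is understood that $D(L_0)$ is invariant under $\PT$ and that $\Phi$ is analytic also in the norm of
$L^\infty(\R)$. Both are used tacitly in \cite{CP}, for the symmetry of the spectrum and for the Taylor expansion
of the linearized operator. Both are automatic if $V \in L^2_{\rm loc}(\R)$ is bounded below, as in all
examples of \cite{CP}. In that case $L_0$ is essentially self-adjoint on $C_0^\infty(\R)$ and
$D(L_0) \subset H^1(\R) \subset L^\infty(\R)$.
\end{remark}

Let $X := L^2(\R) \times L^2(\R)$, with the inner product linear in the first argument, and let
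$D := D(L_0) \times D(L_0)$ carry the graph norm. Linearization at $\Phi$ leads to the spectral problem
and the adjoint spectral problem
\begin{equation}
\label{spectral}
\cL(\gamma) v = -i\lambda\sigma_3 v, \qquad \cL^*(\gamma) v^\# = -i\lambda\sigma_3 v^\#,
\end{equation}
where $\sigma_3 = \diag(1,-1)$ and
\begin{equation*}
\cL(\gamma) := \begin{bmatrix}
L_0 + i\gamma W - \mu - 2g|\Phi|^2 & -g\Phi^2 \\
-g\overline{\Phi}^2 & L_0 - i\gamma W - \mu - 2g|\Phi|^2
\end{bmatrix}.
\end{equation*}
This operator is a bounded perturbation of $\diag(L_0,L_0)$, so it is closed on $D$, and its adjoint has the same domain.
The perturbation is a polynomial in $\gamma W$, $\Phi$, and $\overline{\Phi}$. Hence, for $\gamma_0 \in (-\gamma_*,\gamma_*)$,
\begin{equation}
\label{Taylor}
\| \cL(\gamma_0 + \eps) - \cL(\gamma_0) - \eps \cL'(\gamma_0) \|_{D \to X} = o(\eps) \quad \text{as } \eps \to 0.
\end{equation}
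By the symmetries of $V$, $W$, and $\Phi$, the antilinear involution $\PT$ commutes with $\cL$, $\cL^*$, and $\sigma_3$.
It also satisfies $\langle \PT f, \PT h \rangle = \overline{\langle f, h \rangle}$, so
the inner product of two $\PT$-symmetric vectors is real.

\renewcommand{\theassumption}{(A\arabic{assumption}$^\prime$)}
\begin{assumption}
\label{A4}
At $\gamma = \gamma_0 \in (-\gamma_*,\gamma_*)$, both problems (\ref{spectral}) have an isolated eigenvalue
$\lambda_0 = i\Omega_0 \in i\R \setminus \{0\}$ of geometric multiplicity one and algebraic multiplicity two,
with Jordan chains
\begin{align*}
(\cL(\gamma_0) - \Omega_0\sigma_3) v_0 &= 0, & (\cL(\gamma_0) - \Omega_0\sigma_3) v_g &= \sigma_3 v_0, \\
(\cL^*(\gamma_0) - \Omega_0\sigma_3) v_0^\# &= 0, & (\cL^*(\gamma_0) - \Omega_0\sigma_3) v_g^\# &= \sigma_3 v_0^\#.
\end{align*}
\end{assumption}

We take these four vectors to be $\PT$-symmetric. Indeed, $\PT v_0 = e^{i\theta} v_0$ because the eigenspace is a line,
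so we may multiply the chain by $e^{i\theta/2}$ and then replace $v_g$ by $\frac12 (v_g + \PT v_g)$.
The adjoint chain is treated in the same way.

\begin{definition}[\cite{CP}]
Let $\lambda \in i\R \setminus \{0\}$ be a simple isolated eigenvalue, with $\PT$-symmetric eigenvector $v$
and adjoint eigenvector $v^\#$. Its Krein signature is the sign of the Krein quantity
\begin{equation*}
K(\lambda) := \langle v, \sigma_3 v^\# \rangle \in \R.
\end{equation*}
\end{definition}

Each of $v$ and $v^\#$ is determined only up to a nonzero real factor, so a convention is needed to compare two signatures.
For eigenvalues near $\lambda_0$ and $\gamma$ near $\gamma_0$, we require
\begin{equation}
\label{signs}
\langle v, v_0 \rangle > 0, \qquad \langle v^\#, v_0^\# \rangle > 0.
\end{equation}
This determines $K(\lambda)$ up to a positive factor.

\begin{remark}
Convention (\ref{signs}) is the one under which the theorem is proved in \cite{CP}, where both
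eigenvectors tend to $v_0$ and both adjoint eigenvectors tend to $v_0^\#$. A different rule, continuation
from $\gamma = 0$, is also proposed in \cite{CP} and used there for computations. Section \ref{sec-example}
shows that the theorem does not hold in general under that rule.
\end{remark}

\section{Necessary condition for the instability bifurcation}
\label{sec-proof}

For small real $\eps$, we set
\begin{equation*}
A := \sigma_3 \cL(\gamma_0 + \eps) - \Omega_0, \qquad w_0 := \sigma_3 v_0^\#, \qquad w_g := \sigma_3 v_g^\#,
\end{equation*}
and we denote the value of $A$ at $\eps = 0$ by $A_0$. With $\lambda = i(\Omega_0 + z)$ and $w = \sigma_3 v^\#$,
the problems (\ref{spectral}) become $Av = zv$ and $A^* w = zw$, and $K(\lambda) = \langle v, w \rangle$.
The Jordan chains satisfy
\begin{equation*}
A_0 v_0 = 0, \qquad A_0 v_g = v_0, \qquad A_0^* w_0 = 0, \qquad A_0^* w_g = w_0.
\end{equation*}

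The only result quoted in the proof is the Riesz decomposition for a single closed operator
\cite[Ch.~III, Theorem 6.17]{Kato}. If the circle $|z| = r$ lies in the resolvent set of $A$, then
\begin{equation}
\label{Riesz}
\Pi := \frac{1}{2\pi i} \oint_{|z| = r} (z - A)^{-1} dz
\end{equation}
is a projection that commutes with $A$, and the spectra of $A$ on $\Ran\Pi \subset D$ and on $\ker\Pi$ are the parts
of the spectrum inside and outside the circle, respectively. If the circle encloses only one point of the spectrum,
the rank of $\Pi$ is its algebraic multiplicity.

We fix $r$ so that $0$ is the only point of the spectrum of $A_0$ in $|z| \le r$, and we write $\Pi_0$ for the
projection (\ref{Riesz}) of $A_0$. By Assumption \ref{A4}, $\Ran\Pi_0 = {\rm span}\{v_0,v_g\}$.

\begin{lemma}
\label{lem-plane}
For small $\eps$, the projection $\Pi$ is defined and commutes with $\PT$. There are real numbers $\tau$ and $\delta$
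such that $N := (A - \tau)\Pi$ satisfies
\begin{equation}
\label{CH}
N^2 = \delta\,\Pi.
\end{equation}
The spectrum of $A$ in $|z| \le r$ consists of the eigenvalues $\tau \pm \sqrt{\delta}$, which are simple if $\delta \ne 0$.
Moreover,
\begin{equation}
\label{close}
|\tau| + \| \Pi - \Pi_0 \|_{X \to D} + \| N - A_0\Pi_0 \|_{X \to D} = \cO(\eps).
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{Taylor}) and the Neumann series, $(z - A)^{-1} = (z - A_0)^{-1} + \cO(\eps)$ as operators from $X$ to $D$,
uniformly on $|z| = r$. Integration against $dz$ and $z\,dz$ gives $\Pi = \Pi_0 + \cO(\eps)$ and
$A\Pi = A_0\Pi_0 + \cO(\eps)$ in the same norm. Once $\|\Pi - \Pi_0\|_{X \to X} < 1$, each of the two projections is injective
on the range of the other, so $\Pi$ has rank two.

Let $\tau := \frac12 \tr(A\Pi)$. On $\Ran\Pi$, the operator $A - \tau$ is a traceless $2 \times 2$ matrix. Its square is
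therefore a scalar $\delta$, and its eigenvalues are $\pm\sqrt{\delta}$. Since $A_0\Pi_0$ is nilpotent, $2\tau$ is the
trace of $A\Pi - A_0\Pi_0$, which has rank at most four and norm $\cO(\eps)$. This proves (\ref{close}).

Finally, $\PT (z - A)^{-1} = (\overline{z} - A)^{-1} \PT$, so $\PT$ commutes with the integral (\ref{Riesz}).
Thus $\Ran\Pi$ has a basis of $\PT$-symmetric vectors. The matrix of $A$ in this basis is real, and so are $\tau$ and $\delta$.
\end{proof}

\begin{lemma}
\label{lem-chain}
We have $\langle v_0, w_0 \rangle = 0$, $(A_0\Pi_0)^* w_g = w_0$, and
\begin{equation*}
a := \langle v_g, w_0 \rangle = \langle v_0, w_g \rangle \in \R \setminus \{0\}.
\end{equation*}
\end{lemma}

\begin{proof}
The vector $w_0$ is orthogonal to $\Ran A_0$, which contains both $v_0$ and $\ker\Pi_0$. Together with $v_g$ these span $X$,
so $w_0 \ne 0$ forces $a \ne 0$. It is real by $\PT$-symmetry. For every $f \in X$,
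\begin{equation*}
\langle A_0\Pi_0 f, w_g \rangle = \langle \Pi_0 f, w_0 \rangle = \langle f, w_0 \rangle.
\end{equation*}
Hence $(A_0\Pi_0)^* w_g = w_0$, and the choice $f = v_g$ gives $\langle v_0, w_g \rangle = a$.
\end{proof}

We can now prove Theorem 1 of \cite{CP}.

\begin{theorem}
\label{thm-main}
Let Assumptions \ref{A1}, \ref{A2}, \ref{A3}, and \ref{A4} hold, and let
\begin{equation}
\label{nondeg}
b := \langle \cL'(\gamma_0) v_0, v_0^\# \rangle \ne 0.
\end{equation}
Then $b$ is real, and there is $\eps_0 > 0$ such that, for $\gamma = \gamma_0 + \eps$ with $0 < |\eps| < \eps_0$, the spectrum of
(\ref{spectral}) near $\lambda_0$ consists of two simple eigenvalues $\lambda_1, \lambda_2$, which tend to $\lambda_0$ as $\eps \to 0$.
\begin{enumerate}
\item If $\eps ab < 0$, then $\lambda_1, \lambda_2 \notin i\R$.
\item If $\eps ab > 0$, then $\lambda_1, \lambda_2 \in i\R$, their eigenvectors and adjoint eigenvectors can be normalized by (\ref{signs}), and
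\begin{equation}
\label{opposite}
\sign K(\lambda_1) = -\sign K(\lambda_2) \ne 0.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
We apply (\ref{CH}) to $v_g$ and take the inner product with $w_0$. Since $A_0^* w_0 = 0$, this gives
\begin{equation}
\label{first}
\delta\, \langle \Pi v_g, w_0 \rangle = \langle (A - A_0) N v_g, w_0 \rangle - \tau \langle N v_g, w_0 \rangle.
\end{equation}
By (\ref{close}), $\Pi v_g \to v_g$ and $N v_g \to v_0$ in $D$. The first term on the right is thus $\eps b + o(\eps)$
by (\ref{Taylor}). The second is $o(\eps)$, because $\tau = \cO(\eps)$ and $\langle v_0, w_0 \rangle = 0$. Therefore
\begin{equation}
\label{delta}
\delta = \frac{b}{a}\,\eps + o(\eps).
\end{equation}
It follows that $b$ is real and that $\delta$ has the sign of $\eps ab$ for small $\eps \ne 0$. By Lemma \ref{lem-plane}, the eigenvalues
$\lambda_{1,2} = i(\Omega_0 + \tau \pm \sqrt{\delta})$ are simple, tend to $\lambda_0$, and lie on $i\R$ exactly when $\delta > 0$.

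Now let $\delta > 0$, $s = \pm\sqrt{\delta}$, and $Q := N + s\Pi$. The operator $Q$ commutes with $A$ and with $\PT$,
and (\ref{CH}) gives
\begin{equation*}
AQ = (\tau + s) Q, \qquad Q^2 = 2s\,Q.
\end{equation*}
Hence the $\PT$-symmetric vectors
\begin{equation*}
v := Q v_g, \qquad w := Q^* w_g
\end{equation*}
satisfy $Av = (\tau + s)v$ and $A^* w = (\tau + s) w$. As $\eps \to 0$, we have $Q \to A_0\Pi_0$ in norm, so
$v \to v_0$ and, by Lemma \ref{lem-chain}, $w \to w_0$. Thus $v$ and $v^\# = \sigma_3 w$ are nonzero and satisfy
(\ref{signs}). Their Krein quantity is
\begin{equation}
\label{second}
K = \langle Q v_g, Q^* w_g \rangle = \langle Q^2 v_g, w_g \rangle = 2s\, \langle v, w_g \rangle.
\end{equation}
For both choices of $s$, the real number $\langle v, w_g \rangle$ tends to $a \ne 0$. This proves (\ref{opposite}).
\end{proof}

\begin{remark}
\label{rem-degenerate}
Condition (\ref{nondeg}) was not used to derive (\ref{delta}) or (\ref{second}). Even if $b = 0$, the signatures are
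opposite for every small $\eps$ at which the two eigenvalues are distinct and purely imaginary. This includes
pairs that pass through a defective eigenvalue without leaving $i\R$, as observed numerically in \cite[Section 5]{CP}.
\end{remark}

\begin{remark}
The conclusion (\ref{opposite}) can be stated without a sign convention. For arbitrary $\PT$-symmetric eigenvectors
$v_1, v_2$ and adjoint eigenvectors $v_1^\#, v_2^\#$,
\begin{equation}
\label{invariant}
K(\lambda_1)\, K(\lambda_2)\, \langle v_1, v_2 \rangle\, \langle v_1^\#, v_2^\# \rangle < 0.
\end{equation}
Indeed, this holds for the vectors constructed above when $\eps$ is small, and each of the four vectors enters the product twice.
\end{remark}

\section{An example}
\label{sec-example}

At $\gamma = 0$ the operator $\cL$ is self-adjoint. One may choose $v^\# = v$ there and continue both vectors
in $\gamma$, as proposed in \cite[Section 2]{CP}. We show that this rule cannot replace (\ref{signs}) in Theorem \ref{thm-main}.

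We use the one-dimensional case of \cite[Theorem 1.1]{BBMRS}, with the operator divided by the square of the
semiclassical parameter. For $W(x) = x e^{-x^2/2}$, it provides a smooth even double-well potential $V$, bounded below,
and a number $\gamma_0 > 0$ with the following properties. For $\gamma$ in a neighborhood of $[0,\gamma_0]$, the spectrum of
$H(\gamma) := L_0 + i\gamma W$ in a fixed disc consists of two eigenvalues $E_1, E_2$, counted with algebraic multiplicity.
They are real and distinct for $0 \le \gamma < \gamma_0$, and they equal a real number $E_0$ at $\gamma_0$.
In addition, $(E_1 - E_2)^2$ has a simple zero at $\gamma_0$: at the end of \cite[Section 3]{BBMRS}, it is factored
into a positive function and a function with negative derivative.

\begin{proposition}
For these potentials, $\Phi = 0$, and $\mu < \inf V$, all hypotheses of Theorem \ref{thm-main} hold.
If the signs are continued from $v^\# = v$ at $\gamma = 0$, then both colliding eigenvalues have positive
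Krein quantity for $0 \le \gamma < \gamma_0$.
\end{proposition}

\begin{proof}
Assumptions \ref{A1}--\ref{A3} are immediate. We have
\begin{equation*}
\sigma_3 \cL(\gamma) = \diag\bigl(H(\gamma) - \mu,\ \mu - H(-\gamma)\bigr),
\end{equation*}
and the spectra of the two blocks lie in the open right and left half-planes, respectively. Hence $\Omega_0 := E_0 - \mu > 0$ is an
isolated eigenvalue of algebraic multiplicity two at $\gamma_0$. Its geometric multiplicity is one, since the Wronskian of two
eigenfunctions in $H^1(\R)$ is constant and integrable, and so vanishes. The adjoint problem has the same multiplicities because
$\cL^* = \mathcal{P}\cL\mathcal{P}$, where $(\mathcal{P}f)(x) = f(-x)$. This verifies Assumption \ref{A4}.
Since $4\delta = (E_1 - E_2)^2$, formula (\ref{delta}) gives $b \ne 0$.

At $\gamma = 0$, both eigenvectors have the form $v = (Y,0)$, so $K = \|Y\|_{L^2}^2 > 0$. The Krein quantity is real and
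continuous in $\gamma$. It cannot vanish at a simple eigenvalue $z$ of $A$, because $w \ne 0$ is orthogonal to
$\Ran(A - z)$ and $X = {\rm span}\{v\} \oplus \Ran(A - z)$. It therefore stays positive for $\gamma < \gamma_0$.
\end{proof}

\begin{remark}
For $\Phi = 0$, the choice $v^\# = \mathcal{P}v$ from \cite{NY} is also discussed in \cite{CP}. It gives
$\langle v_1^\#, v_2^\# \rangle = \langle v_1, v_2 \rangle$, and hence opposite signatures by (\ref{invariant}).
\end{remark}

\section{Discussion}
\label{sec-discussion}

The theorem of \cite{CP} has been reduced to the two identities (\ref{first}) and (\ref{second}).
The proof uses only an antiunitary involution commuting with $A$, an isolated Jordan block of size two, and differentiability of
$A : D \to X$ at the bifurcation point. Analyticity and exponential decay play no further role, and the same argument
applies when $\mu$ is varied instead of $\gamma$.

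The result is local. Inequality (\ref{invariant}) tells, near a collision, whether signatures continued from the Hamiltonian
limit are opposite, but it does not predict this from the data at $\gamma = 0$. Semi-simple double eigenvalues also remain
outside the argument, as they do in \cite{CP}. In that case $A_0\Pi_0 = 0$, and the vectors $Qv_g$ no longer single out a
common limiting eigenvector.

\end{document}
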